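\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[The Beurling--Ahlfors operator and the Meyers exponent on the lattice]
{The sharp constant for the full Beurling--Ahlfors operator in an equivalent norm and the sharp Meyers exponent on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	For every~$1<p<\infty$ we construct an equivalent norm on~$\ell^p$, monotone in~$|f|$, in which the full discrete Beurling--Ahlfors operator has norm exactly~$p^\star-1$. This holds in every dimension, while for the usual norm and~$p\ne2$ the bound is false in high dimensions. We deduce the optimal gradient estimates for difference equations on~$\Z^N$ with conductances in~$[1/K,K]$. They hold in~$\ell^p$ if and only if~$2K/(K+1)<p<2K/(K-1)$, and with restricted weak type at both endpoints.
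\end{abstract}

\maketitle

\section{Introduction}

The constant~$p^\star-1$ of Burkholder's martingale inequality~\cite{Bur84,Bur91} is also the~$L^p$ norm of the planar Beurling--Ahlfors operator~$\mathcal{B}$. Iwaniec~\cite{Iwa82} conjectured this value in 1982. Martingale methods came within constant factors of it, in the work of Ba\~nuelos--Wang~\cite{BW95}, Nazarov--Volberg~\cite{NV04} and Ba\~nuelos--Janakiraman~\cite{BJ08}. The conjecture was proved in 2026 by Agazzi et al.~\cite{Aga26}, who established the quasiconvexity of the Burkholder functional.

The exact constant matters because it is raised to high powers. An elliptic equation with measurable coefficients is solved by a Neumann series~$\sum_l(\mu\mathcal{B})^l$, where~$\mu$ is a bounded function, and the growth of these products decides the integrability of the gradient. Meyers~\cite{Mey63} obtained some exponent above~$2$ by a perturbation argument of this kind. In the plane the optimal exponent~$2K/(K-1)$ is due to Astala~\cite{Ast94}, and the optimal range for the inversion of~$I-\mu\mathcal{B}$ to Astala--Iwaniec--Saksman~\cite{AIS01}. The corresponding programme in higher dimensions was laid out by Iwaniec--Martin~\cite{IM93} and Iwaniec--Sbordone~\cite{IS01}, and its completion in~$\R^N$ is announced in~\cite{Aga26}.

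On the lattice, Domelevo and Petermichl obtained the sharp bound for the real part of the Beurling--Ahlfors operator in~\cite{DP14}; see Arcozzi--Domelevo--Petermichl~\cite{ADP16} for a probabilistic proof. Their recent paper~\cite{DP26}, which is our starting point, does the same for the imaginary part. For the full operator it records the bound~$2(p^\star-1)$, which loses a factor~$2^l$ in the~$l$-th term of the Neumann series. Discrete Meyers estimates are a basic tool for the random conductance model, see for instance Biskup--Salvi--Wolff~\cite{BSW14} and Armstrong--Dario~\cite{AD18}. To our knowledge their optimal range was not known in any dimension~$N\ge2$.

In this paper we remove the exponential loss, for all~$p$ and in all dimensions. A product of~$l$ discrete Beurling--Ahlfors operators, separated by arbitrary multipliers of modulus at most one, has norm at most~$C(p^\star-1)^l$ with~$C$ independent of~$l$. The optimal Meyers range follows, and we also treat its endpoints.

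The continuous theorems do not carry over as they stand. We show that the Burkholder functional is not quasiconvex on~$\Z^2$ for~$1<p<2$, and that~$C$ cannot be taken equal to~$1$ on~$\Z^N$ when~$p\neq2$ and~$N$ is large. Whether~$C=1$ is admissible on~$\Z^2$, that is, whether the usual~$\ell^p$ norm of the planar operator is~$p^\star-1$, is not decided here.

Our method replaces~$|f|$ by its quadratic mean over a large window. Such means are familiar from large-scale regularity in homogenisation~\cite{AD18,GNO20}. The windowed Fourier transform~\cite{Gro01} turns them into lengths of vectors in a Hilbert space. To the low frequency part of the vector we apply the continuous Burkholder inequality. The high frequency part acts as an orthogonal increment, of nearly the same length for a function and for its transform, and such an increment strictly decreases Burkholder's function. The main point is that this gain, summed over all large windows, pays for the whole discrepancy between the discrete and the continuous symbol.

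\section{Notations and main results}

\subsection{Notations and operators}

Throughout,~$N\ge2$ and~$p^\star=\max\{p,p/(p-1)\}$. As in~\cite{DP26}, for~$u:\Z^N\to\CC$ we put
\[
	\partial_j^+u(n)=u(n+e_j)-u(n),\qquad
	\partial_j^-u(n)=u(n)-u(n-e_j),\qquad
	R_j^\pm=\partial_j^\pm(-\Delta)^{-1/2},
\]
where~$\Delta=\sum_j\partial_j^+\partial_j^-$. The full discrete Beurling--Ahlfors operator on~$\Z^2$ is
\[
	B=R_1^+R_1^--R_2^+R_2^--i\bigl(R_1^+R_2^-+R_1^-R_2^+\bigr).
\]
Write~$\nabla u=(\partial_j^+u)_{j\le N}$, and let~$P$ be the orthogonal projection of~$\ell^2(\Z^N;\CC^N)$ onto the closure of the gradients of finitely supported functions. The Beurling--Ahlfors operator on~$\Z^N$ is the reflection
\[
	S=I-2P,\qquad S_{jk}=\delta_{jk}+2R_j^+R_k^-.
\]
In dimension two it contains~$B$:
\begin{equation}
	\label{eq:BS}
	Bf=\omega^\top S(\omega f),\qquad \omega=(1,-i)^\top/\sqrt2 .
\end{equation}
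The symbols of~$S$ and of its counterpart~$\cS$ on~$\R^N$ are the unitary matrices
\[
	m(\xi)=I-2\,\frac{d(\xi)d(\xi)^\ast}{|d(\xi)|^2},
	\qquad
	m_0(\xi)=I-2\,\frac{\xi\xi^\top}{|\xi|^2},
	\qquad d(\xi)=(e^{i\xi_j}-1)_{j\le N}.
\]
On~$[-\frac{3\pi}2,\frac{3\pi}2]^N\setminus\{0\}$ the vector~$d(\xi)/|\xi|$ does not vanish, and it is smooth in polar coordinates up to~$|\xi|=0$, with limit~$i\xi/|\xi|$. On this set we therefore have
\begin{equation}
	\label{eq:symbol}
	|\partial^\alpha m(\xi)|\le C_\alpha|\xi|^{-|\alpha|},
	\qquad
	|\partial^\alpha(m-m_0)(\xi)|\le C_\alpha|\xi|^{1-|\alpha|}.
\end{equation}

\subsection{Solid norms and main results}

A norm~$\tn{\cdot}$ on~$\ell^p(\Z^N)$ is \emph{solid} if~$|f|\le|g|$ implies~$\tn f\le\tn g$. A vector field is measured by the norm of its Euclidean length. Multiplication by a field of contractions is then a contraction.

\begin{theorem}
	\label{thm:plane}
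	For every~$1<p<\infty$ there is an equivalent, solid, translation invariant norm on~$\ell^p(\Z^2)$ in which~$B$ has norm exactly~$p^\star-1$. Moreover, for all~$l\ge1$,
	\begin{equation}
		\label{eq:products}
		(p^\star-1)^l
		\le\sup_{\|\mu_j\|_\infty\le1}\|\mu_1B\mu_2B\cdots\mu_lB\|_{\ell^p\to\ell^p}
		\le C(p)\,(p^\star-1)^l .
	\end{equation}
\end{theorem}

\begin{remark}
	By the lower bound in~\eqref{eq:products}, no equivalent solid norm gives a smaller constant. Solidity is essential to the statement, since it allows one norm to serve for all multipliers~$\mu_j$ at once.
\end{remark}

In view of~\eqref{eq:BS}, the upper bounds are a special case of the following estimate.

\begin{theorem}
	\label{thm:main}
	For every~$N\ge2$ and~$1<p<\infty$ there is an equivalent, solid, translation invariant norm on~$\ell^p(\Z^N)$ such that
	\[
		\tn{Sf}\le(p^\star-1)\,\tn f,\qquad f\in\ell^p(\Z^N;\CC^N).
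	\]
	No equivalent solid norm gives a smaller constant.
\end{theorem}

Let~$K>1$ and let~$A(n)$, $n\in\Z^N$, be real symmetric matrices with spectrum in~$[1/K,K]$. Diagonal matrices describe a network with one conductance on each edge. For finitely supported~$h$, the equation
\begin{equation}
	\label{eq:pde}
	\nabla^\ast(A\nabla u)=\nabla^\ast h
\end{equation}
has a unique solution~$\nabla u$ in the range of~$P$. We write~$\|\cdot\|_{p,q}$ for the Lorentz norms.

\begin{theorem}
	\label{thm:meyers}
	With constants depending only on~$N$, $K$ and~$p$, the solution of~\eqref{eq:pde} satisfies
	\begin{align}
		\label{eq:strong}
		\|\nabla u\|_p          & \le C\|h\|_p     &  & \text{if }\ \frac{2K}{K+1}<p<\frac{2K}{K-1},               \\
		\label{eq:weak}
		\|\nabla u\|_{p,\infty} & \le C\|h\|_{p,1} &  & \text{if }\ p=\frac{2K}{K+1}\ \text{ or }\ p=\frac{2K}{K-1}.
	\end{align}
	For every~$N\ge2$ and every~$p\in(1,\infty)$ outside the open interval, no bound~\eqref{eq:strong} holds uniformly in~$A$, even for scalar~$A$.
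\end{theorem}

The last statement shows what does not survive on the lattice. Burkholder's function is
\begin{equation}
	\label{eq:U}
	U(a,b)=\alpha_p\bigl(b-(p^\star-1)a\bigr)(a+b)^{p-1},
	\qquad \alpha_p=p(1-1/p^\star)^{p-1},\qquad a,b\ge0 .
\end{equation}
By~\cite[Corollary~2]{Aga26}, the mean of~$U(|1+\varphi|,|\mathcal{B}\varphi|)$ is at most~$U(1,0)$ for every smooth periodic~$\varphi$ of mean zero on~$\R^2$.

\begin{proposition}
	\label{prop:counter}
	\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
		\item One has~$\|S\|_{\ell^p\to\ell^p}\ge(1-2/N)\,N^{|1/2-1/p|}$.
		\item For every~$1<p<2$ there is a periodic~$\varphi$ of mean zero on~$\Z^2$ such that the mean of~$U(|1+\varphi|,|B\varphi|)$ is strictly greater than~$U(1,0)$.
	\end{enumerate}
\end{proposition}

In Sections~\ref{sec:cont}--\ref{sec:diss} we assume~$p>2$, unless stated otherwise, and write~$C_p=p-1$.

\section{The Burkholder functional in the continuum}
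\label{sec:cont}

\subsection{Orthogonal increments}

We use Burkholder's majorisation~\cite{Bur91},
\begin{equation}
	\label{eq:UV}
	b^p-C_p^p\,a^p\le U(a,b).
\end{equation}
For~$0<T\le\infty$ put~$r=\min\{T,a+b\}$ and
\begin{equation}
	\label{eq:UT}
	U_T(a,b)=\tfrac12\alpha_p\,p(p-1)(p-2)\int_0^{r}\bigl((b-t)^2-a^2\bigr)\,t^{p-3}\,dt .
\end{equation}
Integration gives~$U_\infty=U$, a formula of Baernstein and Montgomery-Smith~\cite{BMS99}. The integrand vanishes at~$t=a+b$, so
\begin{equation}
	\label{eq:dU}
	\partial_aU_T=-\alpha_p\,p(p-1)\,a\,r^{p-2},
	\qquad
	\partial_bU_T=\alpha_p\,p\,\bigl((p-1)b-(p-2)r\bigr)r^{p-2}.
\end{equation}
Finite values of~$T$ are needed only for~\eqref{eq:weak}.

\begin{lemma}
	\label{lem:gain}
	Let~$\gamma=\alpha_p\,p(p-2)/4$. For all~$a,b,t\ge0$,
	\[
		(b^2+t^2)^{p/2}+\gamma\,(a^2+b^2+t^2)^{p/2-1}t^2
		\le C_p^p\,(a^2+t^2)^{p/2}+U(a,b).
	\]
\end{lemma}

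\begin{proof}
	Put~$a_\tau=(a^2+\tau)^{1/2}$ and~$b_\tau=(b^2+\tau)^{1/2}$. By~\eqref{eq:dU},
	\[
		\frac{d}{d\tau}U(a_\tau,b_\tau)
		=-2\gamma\,\frac{(a_\tau+b_\tau)^{p-1}}{b_\tau}
		\le-2\gamma\,(a^2+b^2+2\tau)^{p/2-1}.
	\]
	Integrate over~$0<\tau<t^2$, keep the contribution of~$\tau>t^2/2$, and apply~\eqref{eq:UV} at~$\tau=t^2$.
\end{proof}

\subsection{The Hilbert space valued inequality}

Let~$H=L^2\bigl([-\pi,\pi]^N,\,d\eta/(2\pi)^N;\,\CC^N\bigr)$, with norm~$|\cdot|$. The operator~$\cS$ acts on functions~$\R^N\to H$ for each~$\eta$ separately.

The next lemma is the continuous input, and we claim no novelty for it. Its proof is that of~\cite{Aga26}, with their scalar projection replaced by the following vector valued version, due to Huang, Bian and Li~\cite[Lemma~2.2]{HBL26}.

\emph{Let~$u$ be an~$\R^q$-valued function of class~$W^{1,2}$ on a flat torus, and let~$L>0$. There is~$w\in W^{1,2}$ such that, for the Hilbert--Schmidt norm and almost everywhere,}
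\begin{equation}
	\label{eq:projection}
	|Dw|\le L,\qquad Dw=Du\ \text{ on }\{|Dw|<L\},\qquad \int Dw\cdot(Du-Dw)\ge0 .
\end{equation}

\begin{lemma}
	\label{lem:cont}
	For~$F\in L^p(\R^N;H)$ and~$0<T\le\infty$ one has~$\int_{\R^N}U_T(|F|,|\cS F|)\,dx\le0$.
\end{lemma}

\begin{proof}
	The integral is continuous in~$F\in L^p$, by~\eqref{eq:dU} and the boundedness of~$\cS$. Expanding in a real orthonormal basis and using density, we may assume that~$F$ is a finite family of real vector fields, each the Laplacian of a field in~$C_c^\infty$. Then~$F=Y+X$ and~$G:=\cS F=Y-X$, where~$X=Du$, the field~$Y$ is divergence free, and~$u,Y\in C_c^\infty$. We regard these as functions on a large torus.

	For~$t>0$ let~$L_t(a,b)$ equal~$a^2-b^2$ if~$a+b\le t$, and~$2ta-t^2$ otherwise. The difference of the two expressions is~$(t-a-b)(t-a+b)$. Thus~$L_t\ge2ta-t^2$ always, and~$L_t\ge a^2-b^2$ whenever~$a-b\le t$.

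	Take~$W=Dw$ from~\eqref{eq:projection} with~$L=t/2$. Where~$|W|=t/2$, the quantity~$4W\cdot F-4|W|^2$ is at most~$2t|F|-t^2$. Elsewhere~$W=X$, the same quantity equals~$|F|^2-|G|^2$, and~$|F|-|G|\le2|X|\le t$. Since~$\int W\cdot Y=0$, we obtain
	\[
		\int L_t(|F|,|G|)\ge4\int W\cdot(X-W)\ge0 .
	\]
	Replacing~$u$ by~$-u$ exchanges~$F$ and~$G$. Subtracting the exchanged inequality from~$\int(|G|^2-|F|^2)=0$ gives
	\[
		\int_{\{|F|+|G|>t\}}\bigl((|G|-t)^2-|F|^2\bigr)\le0 .
	\]
	Now integrate against~$t^{p-3}\,dt$ over~$(0,T)$.
\end{proof}

\section{Windowed extensions and local oscillations}
\label{sec:window}

\subsection{The norm}

Fix a smooth even function~$\chi>0$ on~$\R^N$ with
\[
	\operatorname{supp}\widehat\chi\subset\{|\xi|\le1\},\qquad
	\chi(x)\simeq(1+|x|)^{-N-2},\qquad \int\chi^2=1 .
\]
To obtain one, convolve~$(1+|x|)^{-N-2}$ with a nonnegative even Schwartz function whose spectrum lies in the unit ball, and normalise. For~$k\ge0$ let~$\chi_k(x)=2^{-kN/2}\chi(2^{-k}x)$. Poisson summation gives~$\sum_n\chi_k(n-x)^2=1$ for all~$x\in\R^N$. Moreover,
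\begin{equation}
	\label{eq:slow}
	\chi_{k+1}\simeq\chi_k,\qquad
	\chi_k(x)\lesssim(1+2^{-k}|y|)^{N+2}\chi_k(x+y).
\end{equation}
For a function~$f$ on~$\Z^N$ define
\begin{equation}
	\label{eq:norm}
	[f]_k(x)=\Bigl(\sum_{n}\chi_k(n-x)^2|f(n)|^2\Bigr)^{1/2},
	\qquad
	\tn f^p=\sum_{k\ge k_0}2^{-k/2}\int_{\R^N}[f]_k^p\,dx .
\end{equation}
Jensen's inequality gives~$\int[f]_k^p\le\|f\|_p^p$. Conversely,
\begin{equation}
	\label{eq:below}
	[f]_{k_0}(x)\ge c(k_0)\,|f(n)|\qquad\text{for }x\in n+[0,1)^N .
\end{equation}
Thus~$\tn\cdot$ is an equivalent, solid, translation invariant norm on~$\ell^p$.

Two integers~$\lambda\ge2$ and~$k_0\ge\lambda+2$ will be chosen, in this order, and we always take~$k\ge k_0$. Implicit constants may depend on~$p$, $N$ and~$\lambda$, but not on~$k$, $k_0$ or~$f$.

\subsection{The windowed Fourier transform}

For a bounded vector field~$f$ on~$\Z^N$ define~$V_kf:\R^N\to H$ by
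\[
	V_kf(x)(\eta)=\sum_nf(n)\,\chi_k(x-n)\,e^{i\eta\cdot(x-n)} .
\]
By Parseval's identity,~$|V_kf|=[f]_k$. For a constant field~$c$, Poisson summation gives
\begin{equation}
	\label{eq:const}
	V_kc(x)(\eta)=c\,\widehat{\chi_k}(\eta),
\end{equation}
which does not depend on~$x$. We split every~$z\in H$ orthogonally as~$z^\lo+z^\hi$, where~$z^\lo$ is the restriction of~$z$ to~$|\eta|<2^{\lambda-k}$. By~\eqref{eq:const}, constants have no high part.

From now on~$f\in\ell^2(\Z^N;\CC^N)$, and
\[
	g=Sf,\qquad v=(f,g),\qquad F_k=V_kf,\qquad G_k=V_kg,\qquad w_k=V_kv=(F_k,G_k).
\]
The Fourier transform of~$x\mapsto F_k(x)(\eta)$ is~$\widehat f(\xi)\,\widehat{\chi_k}(\xi-\eta)$. It is supported in~$|\xi-\eta|\le2^{-k}$, and
\begin{equation}
	\label{eq:intertwine}
	G_k=m(D)F_k,
\end{equation}
where~$m(D)$ is the multiplier on~$\R^N$ with the periodic symbol~$m$.

The local size, mean and oscillation of~$v$ are
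\[
	s_k=[v]_k=|w_k|,\qquad
	\bar v_k(x)=\sum_n\chi_k(n-x)^2v(n),\qquad
	\sigma_k(x)=\min_c\,[v-c]_k(x).
\]
The minimum is attained at~$c=\bar v_k(x)$, and~$|w_k^\hi|\le\sigma_k\le s_k$. The proof compares three quantities:
\[
	\cD_k=\int s_k^{p-2}|F_k^\hi|^2,\qquad
	\cO_k=\int s_k^{p-2}\sigma_k^2,\qquad
	\cE_k=\sum_{i\ge k}2^{-i}(i-k+1)\,\cO_i .
\]
They are finite, since~$\cD_k\le\cO_k\le\|v\|_p^p$. The first will be the gain and the last the error.

Finally, fix a smooth radial function~$\zeta$ equal to~$1$ for~$|\xi|\le1$ and to~$0$ for~$|\xi|\ge2$. For a vector~$w$ in a Hilbert space write~$w^\sharp=|w|^{p/2-1}w$, and recall that
\begin{equation}
	\label{eq:mazur}
	|w^\sharp-z^\sharp|^2\simeq(|w|+|z|)^{p-2}|w-z|^2 .
\end{equation}

\subsection{High frequencies}

On the high part, the symbol is almost constant across the spectrum of the window.

\begin{lemma}
	\label{lem:high}
	There is a function~$r_k\ge0$ such that
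	\[
		|G_k^\hi|\le|F_k^\hi|+r_k,
		\qquad
		\int s_k^{p-2}r_k^2\le C(p,N)\,4^{-\lambda}\,\cD_k .
	\]
\end{lemma}

\begin{proof}
	Let~$\eta\in[-\pi,\pi]^N$ with~$|\eta|\ge2^{\lambda-k}$. By~\eqref{eq:intertwine},
	\[
		G_k(\cdot)(\eta)=m(\eta)F_k(\cdot)(\eta)+K_\eta*F_k(\cdot)(\eta),
		\qquad
		\widehat{K_\eta}(\xi)=\bigl(m(\xi)-m(\eta)\bigr)\,\zeta\bigl(2^k(\xi-\eta)\bigr).
	\]
	By~\eqref{eq:symbol}, the function~$\xi\mapsto\widehat{K_\eta}(\eta+2^{-k}\xi)$ and each of its derivatives are~$O(2^{-\lambda})$. Hence for every~$q$, uniformly in~$\eta$,
	\[
		|K_\eta(y)|\le K(y):=C(q,N)\,2^{-\lambda}\,2^{-kN}(1+2^{-k}|y|)^{-q}.
	\]
	As~$m(\eta)$ is unitary, Minkowski's inequality in~$H$ gives the first assertion with~$r_k=K*|F_k^\hi|$. By~\eqref{eq:slow} we have~$s_k(x)\le C(N)(1+2^{-k}|y|)^{N+2}s_k(x-y)$. For~$q$ large we may therefore move the weight~$s_k^{p/2-1}$ inside the convolution, and Young's inequality gives the second assertion.
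\end{proof}

\subsection{Comparing different windows}

\begin{lemma}
	\label{lem:tele}
	For~$j\ge k$ and~$y\in\R^N$,
	\[
		\bigl\|w_k^\sharp(\cdot+y)-w_k^\sharp\bigr\|_2\lesssim(1+2^{-j}|y|)\sum_{i=k}^j\cO_i^{1/2},
		\qquad
		\bigl\|s_k^{p/2}-s_j^{p/2}\bigr\|_2\lesssim\sum_{i=k}^j\cO_i^{1/2}.
	\]
\end{lemma}

\begin{proof}
	By~\eqref{eq:const},~$|w_i-\bar v_i\widehat{\chi_i}|=\sigma_i$. By the Cauchy--Schwarz inequality and~\eqref{eq:slow},
	\[
		|\bar v_{i+1}(x)-\bar v_i(x)|+|\bar v_i(x+y)-\bar v_i(x)|\lesssim\sigma_i(x),\qquad|y|\le2^i .
	\]
	All the vectors involved have length~$\lesssim s_i(x)$. So~\eqref{eq:mazur} yields, for~$|y|\le2^i$,
	\[
		\|w_i^\sharp-\bar v_i^\sharp\widehat{\chi_i}\|_2
		+\|\bar v_{i+1}^\sharp-\bar v_i^\sharp\|_2
		+\|\bar v_i^\sharp(\cdot+y)-\bar v_i^\sharp\|_2\lesssim\cO_i^{1/2}.
	\]
	The map~$c\mapsto c\,\widehat{\chi_k}$ is an isometry. Telescoping shows that~$w_k^\sharp$ lies within~$C\sum_{i=k}^j\cO_i^{1/2}$ of~$\bar v_j^\sharp\widehat{\chi_k}$ in~$L^2$. This gives the first estimate for~$|y|\le2^j$, and a longer vector~$y$ is cut into pieces of at most that length. The second estimate follows by comparing both~$s_k^{p/2}=|w_k^\sharp|$ and~$s_j^{p/2}=|w_j^\sharp|$ with~$|\bar v_j^\sharp|$.
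\end{proof}

A frequency that is low for one window is high for a larger one. The next lemma makes this quantitative in the presence of the weights~$s_k^{p-2}$.

\begin{lemma}
	\label{lem:osc}
	One has~$\sum_{k\ge k_0}2^{-k/2}\cO_k\lesssim\sum_{k\ge k_0}2^{-k/2}\cD_k$.
\end{lemma}

\begin{proof}
	Let~$M\ge1$ be an integer and~$j=k+M$. Implicit constants in this proof do not depend on~$M$. The decay of~$\chi$ gives
	\begin{equation}
		\label{eq:ratio}
		\chi_k\lesssim2^{MN/2}\chi_j\quad\text{on }\R^N,
		\qquad
		\chi_k(y)\lesssim2^{-M}\chi_j(y)\quad\text{for }|y|\ge2^j .
	\end{equation}
	We first prove the pointwise estimate
	\begin{equation}
		\label{eq:twoscale}
		\sigma_k\lesssim2^{MN/2}|w_j^\hi|+2^{-M}\sigma_j .
	\end{equation}

	Fix~$x$ and consider the sequence~$\psi(n)=\chi_j(n-x)\bigl(v(n)-\bar v_j(x)\bigr)$. Write~$\psi=\psi_0+\psi_1$, where~$\psi_0$ carries the frequencies~$|\eta|<2^{\lambda-j}$. Since constants have no high part,~$\|\psi_1\|_2=|w_j^\hi(x)|$, while~$\|\psi_0\|_2\le\sigma_j(x)$. By~\eqref{eq:ratio}, the part~$\psi_1/\chi_j(\cdot-x)$ of~$v-\bar v_j(x)$ contributes at most the first term of~\eqref{eq:twoscale}.

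	Fourier inversion extends~$\psi_0$ to~$\R^N$, and the Cauchy--Schwarz inequality gives
	\[
		|\psi_0|+2^j|D\psi_0|\lesssim2^{-jN/2}\sigma_j(x).
	\]
	Hence~$\phi=\psi_0/\chi_j(\cdot-x)$ satisfies~$|\phi(x)|\lesssim\sigma_j(x)$, and~$|\phi(n)-\phi(x)|\lesssim2^{-j}|n-x|\,\sigma_j(x)$ for~$|n-x|\le2^j$. For these~$n$ we use~$\sum_n\chi_k(n-x)^2|n-x|^2\lesssim4^k$, and for the others the second part of~\eqref{eq:ratio}. The result is
	\[
		\sum_n\chi_k(n-x)^2|\phi(n)-\phi(x)|^2
		\lesssim4^{-M}\bigl(\sigma_j(x)^2+\|\psi_0\|_2^2+|\phi(x)|^2\bigr)\lesssim4^{-M}\sigma_j(x)^2 .
	\]
	Taking~$c=\bar v_j(x)+\phi(x)$ in the definition of~$\sigma_k(x)$ proves~\eqref{eq:twoscale}.

	Now square~\eqref{eq:twoscale} and integrate against~$s_k^{p-2}$. For the first term we use~$s_k\lesssim2^{MN/2}s_j$ and Lemma~\ref{lem:high}. For the second, the cases~$s_k\le2s_j$ and~$s_k>2s_j$ together give
	\[
		s_k^{p-2}\sigma_j^2\lesssim s_j^{p-2}\sigma_j^2+\bigl(s_k^{p/2}-s_j^{p/2}\bigr)^2 .
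	\]
	By Lemma~\ref{lem:tele} we arrive at
	\[
		\cO_k\le C(M)\,\cD_{k+M}+C\,(M+1)\,4^{-M}\sum_{i=k}^{k+M}\cO_i .
	\]
	Multiply by~$2^{-k/2}$ and sum over~$k\ge k_0$. The last term produces at most~$C(M+1)2^{-3M/2}$ times the left-hand side, which is finite. It is absorbed once~$M$ is large.
\end{proof}

\subsection{Low frequencies}

On the low part we replace the discrete operator by the continuous one. It is important that the error be quadratic in the oscillation.

\begin{lemma}
	\label{lem:low}
	Let~$\Phi:H\times H\to\R$ be continuous, and differentiable in its second variable. Suppose that this partial gradient~$\Phi'$ vanishes at the origin and that
	\begin{equation}
		\label{eq:lip}
		|\Phi'(w)-\Phi'(z)|\lesssim(|w|+|z|)^{p-2}|w-z|,\qquad w,z\in H\times H .
	\end{equation}
	Then
	\[
		\Bigl|\int\bigl(\Phi(F_k,G_k^\lo)-\Phi(F_k,\cS F_k^\lo)\bigr)\,dx\Bigr|\lesssim\cE_k .
	\]
\end{lemma}

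\begin{proof}
	We drop the index~$k$ from~$F,G,w,s$. The spectrum of~$F^\lo$ lies in~$|\xi|\le2^{\lambda+1-k}$. By~\eqref{eq:intertwine},
	\[
		e:=G^\lo-\cS F^\lo=\sum_{j\ge k-\lambda-1}K_j*F^\lo,
		\qquad
		\widehat{K_j}(\xi)=(m-m_0)(\xi)\bigl(\zeta(2^j\xi)-\zeta(2^{j+1}\xi)\bigr).
	\]
	Choose real even kernels~$L_j$, dilates of one Schwartz function of mean zero, such that~$L_j*K_j=K_j$. The kernels~$K_j$ also have mean zero, and by~\eqref{eq:symbol}
	\[
		2^j|K_j(y)|+|L_j(y)|\lesssim\rho_j(y):=2^{-jN}(1+2^{-j}|y|)^{-N-3}.
	\]
	In particular the series for~$e$ converges absolutely in~$L^p$. Put
	\[
		\Theta=\sum_{j\ge k-\lambda-1}2^{-j}\int\rho_j(y)\,\|w^\sharp(\cdot-y)-w^\sharp\|_2^2\,dy .
	\]
	The terms with~$j<k$ are bounded by a multiple of the term~$j=k$. Lemma~\ref{lem:tele} then gives
	\[
		\Theta\lesssim\sum_{j\ge k}2^{-j}(j-k+1)\sum_{i=k}^j\cO_i\lesssim\cE_k ,
	\]
	so it suffices to bound the integral in the statement by~$C\Theta$.

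	Let~$Z=\Phi'(F,G^\lo)$, which belongs to~$L^{p/(p-1)}$. By~\eqref{eq:lip},
	\[
		\bigl|\Phi(F,G^\lo)-\Phi(F,G^\lo-e)-\operatorname{Re}\langle Z,e\rangle\bigr|\lesssim s^{p-2}|e|^2+|e|^p .
	\]
	Since~$K_j$ has mean zero,~$|e(x)|\lesssim\sum_j2^{-j}\int\rho_j(y)|w(x-y)-w(x)|\,dy$. The measure~$\sum_j2^{-j}\rho_j\,dy$ has bounded mass. Jensen's inequality and~\eqref{eq:mazur} show that~$\int(s^{p-2}|e|^2+|e|^p)\lesssim\Theta$.

	In the linear term we move~$L_j$ onto~$Z$ and use the cancellation of both kernels:
	\begin{align*}
		\Bigl|\int\langle Z,K_j*F^\lo\rangle\Bigr|
		 & =\Bigl|\int\langle L_j*Z,K_j*F^\lo\rangle\Bigr|                                         \\
		 & \lesssim2^{-j}\iiint\rho_j(y)\rho_j(y')\,|Z(x-y')-Z(x)|\,|w(x-y)-w(x)|\,dx\,dy\,dy' .
	\end{align*}
	Write~$z_0,z_1,z_2$ for the values of~$w$ at~$x$, $x-y$, $x-y'$. By~\eqref{eq:lip}, the product of the two differences is at most a multiple of
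	\[
		(|z_0|+|z_2|)^{p-2}|z_2-z_0|\,|z_1-z_0|\lesssim|z_1^\sharp-z_0^\sharp|^2+|z_2^\sharp-z_0^\sharp|^2 .
	\]
	The last inequality is~\eqref{eq:mazur} if~$|z_1-z_0|\le|z_2-z_0|$. In the opposite case~$|z_2|\le2|z_0|+|z_1|$, and~\eqref{eq:mazur} applies to the pair~$z_0,z_1$. Summing over~$j$ bounds the linear term by~$C\Theta$.
\end{proof}

\section{Dissipation at high frequencies}
\label{sec:diss}

\subsection{The sharp bound for~$S$}

The estimate for a single window reads as follows.

\begin{lemma}
	\label{lem:diss}
	One can choose~$\lambda$, $c>0$ and~$C$, depending only on~$p$ and~$N$, so that for all~$k\ge\lambda+2$
	\[
		\int[Sf]_k^p+c\,\cD_k\le C_p^p\int[f]_k^p+C\,\cE_k .
	\]
\end{lemma}

Before proving it we deduce the inequality of Theorem~\ref{thm:main}. Changing the order of summation,
\[
	\sum_{k\ge k_0}2^{-k/2}\cE_k
	\lesssim2^{-k_0/2}\sum_{i\ge k_0}(i+1)\,2^{-i}\cO_i
	\lesssim2^{-k_0/2}\sum_{i\ge k_0}2^{-i/2}\cO_i .
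\]
Sum Lemma~\ref{lem:diss} with the weights~$2^{-k/2}$ and bound the gain from below by Lemma~\ref{lem:osc}. No constant depends on~$k_0$, so for~$k_0=k_0(p,N)$ large the error is at most half of that lower bound. With a new constant~$c>0$ we obtain
\begin{equation}
	\label{eq:main}
	\tn{Sf}^p+c\sum_{k\ge k_0}2^{-k/2}\cO_k\le C_p^p\,\tn f^p .
\end{equation}
Since~$\ell^2$ is dense in~$\ell^p$, this proves the inequality for~$p>2$. For~$p=2$ take the usual norm. For~$p<2$ take the dual of the norm constructed for the conjugate exponent. It is again solid and translation invariant, and~$S$ is self-adjoint. By~\eqref{eq:BS}, the upper bounds of Theorem~\ref{thm:plane} follow as well.

\subsection{The proof of Lemma~\ref{lem:diss}}

Drop the index~$k$ and put~$t=|F^\hi|$. The function
\[
	\Phi(F,z)=\bigl(|z|^2+|F^\hi|^2\bigr)^{p/2}+\gamma\bigl(|F|^2+|z|^2\bigr)^{p/2-1}|F^\hi|^2
\]
has second derivatives bounded by~$C(|F|+|z|)^{p-2}$, so it satisfies~\eqref{eq:lip}. Apply Lemma~\ref{lem:gain} with~$a=|F^\lo|$ and~$b=|\cS F^\lo|$, and integrate. By Lemma~\ref{lem:cont} the term containing~$U$ can be discarded, which leaves~$\int\Phi(F,\cS F^\lo)\le C_p^p\int[f]_k^p$. With~$\tilde s^{\,2}=|F|^2+|G^\lo|^2$, Lemma~\ref{lem:low} turns this into
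\begin{equation}
	\label{eq:step}
	\int\bigl(|G^\lo|^2+t^2\bigr)^{p/2}+\gamma\int\tilde s^{\,p-2}t^2\le C_p^p\int[f]_k^p+C\,\cE_k .
\end{equation}

Let~$r=r_k$ be the function of Lemma~\ref{lem:high}, and let~$C_0$ denote constants independent of~$\lambda$. The mean value theorem and the Cauchy--Schwarz inequality give
\[
	\int[g]_k^p-\int\bigl(|G^\lo|^2+t^2\bigr)^{p/2}
	\le\frac p2\int s^{p-2}(2tr+r^2)\le C_0\,2^{-\lambda}\cD_k .
\]
Where~$r\le t$ we have~$|G^\hi|\le2t$, and hence~$s^2\le5\tilde s^{\,2}$. Elsewhere~$t^2<r^2$. Therefore
\[
	\cD_k\le5^{p/2-1}\int\tilde s^{\,p-2}t^2+C_0\,4^{-\lambda}\cD_k .
\]
For~$\lambda$ large, these two estimates and~\eqref{eq:step} prove the lemma with~$c=\frac12\gamma\,5^{1-p/2}$. \qed

\subsection{The Meyers estimate}
\label{sec:meyers}

Let~$X=\nabla u$ solve~\eqref{eq:pde} and put~$Y=AX-h$. Then~$PX=X$ and~$PY=0$, so~$f=Y-X$ satisfies~$Sf=Y+X$. With~$\mu=(A-I)(A+I)^{-1}$ this reads
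\begin{equation}
	\label{eq:beltrami}
	f-\mu Sf=(\mu-I)h,\qquad \nabla u=\tfrac12(Sf-f),
	\qquad\|\mu(n)\|\le\kappa:=\frac{K-1}{K+1}.
\end{equation}
The range in~\eqref{eq:strong} is exactly the set of~$p\in(1,\infty)$ with~$\kappa(p^\star-1)<1$. There the Neumann series converges in the norm of Theorem~\ref{thm:main}, and
\[
	\|(I-\mu S)^{-1}\|_{\ell^p\to\ell^p}\le\frac{C(p,N)}{1-\kappa(p^\star-1)} .
\]
This proves~\eqref{eq:strong}.

\subsection{The critical exponents}

Let~$p=2K/(K-1)$, so that~$\kappa C_p=1$. The integer~$k_0$ is now fixed, and constants may depend on it. We claim that
\begin{equation}
	\label{eq:endpoint}
	\|(I-\mu S)^{-1}h\|_{p,\infty}\lesssim\|h\|_{p,1}
\end{equation}
for finitely supported~$h$ and every matrix field with~$\|\mu(n)\|\le\kappa$. By interpolation~$S$ is bounded on the Lorentz spaces in question. The adjoint of~$(I-\mu S)^{-1}$ is~$I+S(I-\mu^\ast S)^{-1}\mu^\ast$, so~\eqref{eq:endpoint} implies the same estimate at the conjugate exponent~$2K/(K+1)$. By~\eqref{eq:beltrami}, the claim therefore proves~\eqref{eq:weak}.

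Let~$f=(I-\mu S)^{-1}h\in\ell^2$, keep the notation of Section~\ref{sec:window}, and put
\[
	J=\|h\|_{p,1}\,\|v\|_{p,\infty}^{p-1}<\infty .
\]
The equation~$f=\mu g+h$ gives
\begin{equation}
	\label{eq:cone}
	C_p[f]_k\le[g]_k+C_p[h]_k,\qquad[h]_k\le2s_k .
\end{equation}
The sublinear map~$f\mapsto[f]_k$ has norm at most one from~$\ell^2$ to~$L^2$ and from~$\ell^\infty$ to~$L^\infty$. By interpolation and H\"older's inequality in Lorentz spaces,~$\int[h]_k\,s_k^{p-1}\lesssim J$ uniformly in~$k$. Thus~\eqref{eq:cone} gives~$C_p^p\tn f^p-\tn g^p\lesssim J$, and the remainder in~\eqref{eq:main} yields
\begin{equation}
	\label{eq:remainder}
	\cO_{k_0}+\cE_{k_0}\lesssim J .
\end{equation}

We now use the truncated function~$U_T$. On the ray~$b=C_pa$, the integrand in~\eqref{eq:UT} is positive for~$t<b-a$ and negative for~$b-a<t<b+a$, and its total integral is zero. On that ray, therefore,~$U_T\ge0$, and~$U_T\gtrsim T^p$ as soon as~$b-a\ge2T$. Together with the formula for~$\partial_aU_T$ in~\eqref{eq:dU}, this gives for all~$a,b\ge0$
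\begin{equation}
	\label{eq:UTlower}
	U_T(a,b)\ge c\,T^p\,\mathbf 1_{\{b\ge C_1T\}}-C(a+b)^{p-2}\bigl(C_p^2a^2-b^2\bigr)_+ ,
	\qquad C_1=\frac{2(p-1)}{p-2}.
\end{equation}

To remove the singularity at~$b=0$, put~$\widetilde U_T(a,b)=\min_{b'\ge b}U_T(a,b')$. By~\eqref{eq:dU}, the derivative~$\partial_bU_T$ changes sign at most once, from negative to positive, and it does so at a point~$b'\le(p-2)a$. Hence~$\widetilde U_T$ also satisfies~\eqref{eq:UTlower}, with a larger~$C$, and~$\partial_b\widetilde U_T=(\partial_bU_T)_+$. Uniformly in~$T$, the last function is at most~$Cb(a+b)^{p-2}$ and has local Lipschitz constant at most~$C(a+b)^{p-2}$. It follows that
\[
	\Phi(F,z)=\widetilde U_T(|F^\lo|,|z|)
\]
satisfies~\eqref{eq:lip} uniformly in~$T$.

Take~$k=k_0$ and drop the index. Since~$\widetilde U_T\le U_T$, Lemmas~\ref{lem:cont} and~\ref{lem:low} and~\eqref{eq:remainder} give
\[
	\int\widetilde U_T(|F^\lo|,|G^\lo|)\le CJ .
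\]
Squaring~\eqref{eq:cone} and using~$|G^\hi|\le\sigma$, we find~$C_p^2|F^\lo|^2-|G^\lo|^2\le\sigma^2+C[h]\,s$. So~\eqref{eq:UTlower} and~\eqref{eq:remainder} imply
\[
	T^p\,\bigl|\{|G^\lo|\ge C_1T\}\bigr|\lesssim J\qquad\text{for all }T>0 .
\]
Also~$\int|G^\hi|^p\le\cO_{k_0}\lesssim J$. By~\eqref{eq:below} we conclude that~$\|g\|_{p,\infty}^p\lesssim J$. As~$|f|\le|g|+|h|$, this means
\[
	\|v\|_{p,\infty}^p\lesssim\|h\|_{p,1}\|v\|_{p,\infty}^{p-1}+\|h\|_{p,1}^p ,
\]
and~\eqref{eq:endpoint} follows.

\section{Sharpness and counterexamples}

\subsection{The lower bounds}

These come from the continuum. Identify lattice functions with functions that are constant on the cubes~$\varepsilon(n+[0,1)^N)$. Let~$S_\varepsilon$ be the contraction of~$L^2(\R^N;\CC^N)$ that averages over these cubes and then applies~$S$. Since~$m(\varepsilon\xi)\to m_0(\xi)$, testing on fields with Fourier transform in~$C_c^\infty(\R^N\setminus\{0\})$ shows that~$S_\varepsilon\to\cS$ strongly. Cube averages of a bounded coefficient converge almost everywhere. Hence finite products with multipliers, and the Neumann series for~\eqref{eq:beltrami}, converge strongly in~$L^2$ to their continuous versions. By Fatou's lemma, uniform~$\ell^p$ bounds pass to the limit.

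Suppose that~\eqref{eq:strong} held uniformly for scalar~$A$ at~$p=2K/(K-1)$. It would then hold on~$\R^N$ for every measurable scalar coefficient with values in~$[1/K,K]$, and by interpolation for all exponents in~$[2,p]$. The usual iteration with cut-off functions and the Sobolev embedding would place the gradient of every local~$W^{1,2}$ solution in~$L^p_{\mathrm{loc}}$. But Astala, Faraco and Sz\'ekelyhidi~\cite{AFS08} construct a planar coefficient with values in~$\{1/K,K\}$ and a~$W^{1,2}$ solution whose gradient is not in~$L^{2K/(K-1)}$ on any disc. Adding dummy variables gives a contradiction for every~$N\ge2$.

Larger exponents are excluded by interpolation with~$\ell^2$. Exponents~$p\le2K/(K+1)$ are excluded because~$h\mapsto\nabla u$ is self-adjoint. This completes Theorem~\ref{thm:meyers}.

If~$S$ had norm less than~$p^\star-1$ in an equivalent solid norm, with~$p\ne2$, then Subsection~\ref{sec:meyers} would give~\eqref{eq:strong} at a critical exponent. For~$p=2$ use~$S^2=I$. This completes Theorem~\ref{thm:main}.

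Let~$\beta_l$ be the supremum in~\eqref{eq:products}. This sequence is submultiplicative. It is the same for~$p$ and its conjugate, because~$B$ equals its transpose. For~$p=2$ we have~$\beta_l\ge\|B^l\|_{\ell^2\to\ell^2}=1$. Let~$p=2K/(K-1)>2$, and suppose that~$\beta_l<(p-1)^l$ for some~$l$. Then~$\sum_l\kappa^l\beta_l<\infty$ for~$\kappa=1/(p-1)$. In the limit,~$(I-\mu\mathcal B)^{-1}$ would be bounded on~$L^p(\CC)$ whenever~$|\mu|\le\kappa$.

Now let~$\phi(z)=z|z|^{1/K-1}$ in the unit disc and~$\phi(z)=z$ outside. Its Beltrami coefficient~$\mu$ has modulus~$\kappa$ in the disc and vanishes outside, and~$\bar\partial\phi=(I-\mu\mathcal B)^{-1}\mu$ is not in~$L^p$. This contradiction completes Theorem~\ref{thm:plane}.

\subsection{The proof of Proposition~\ref{prop:counter}}

(a) By duality we may assume~$p\le2$. Let~$F=N^{-1/2}\delta_0\sum_je_j$ and~$G=N^{-1/2}\sum_j\delta_{-e_j}e_j$. Then~$G-F=N^{-1/2}\nabla\delta_0$, so~$S(G-F)=F-G$ and
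\[
	\langle SF,G\rangle=1+\langle SF,F\rangle=2-2\langle PF,F\rangle .
\]
We have~$\sum_jd_j(\xi)=-\frac12|d(\xi)|^2+i\sum_j\sin\xi_j$. The mixed products of sines integrate to zero by parity, and~$\sin^2\xi_j\le|d_j(\xi)|^2$. Hence
\[
	\langle PF,F\rangle
	=\frac1N\int_{[-\pi,\pi]^N}\Bigl(\frac{|d|^2}4+\frac{\sum_j\sin^2\xi_j}{|d|^2}\Bigr)\frac{d\xi}{(2\pi)^N}
	\le\frac12+\frac1N .
\]
Thus~$\langle SF,G\rangle\ge1-2/N$, while~$\|F\|_p=1$ and~$\|G\|_{p/(p-1)}=N^{1/2-1/p}$.

(b) Let~$\epsilon_j(n)=(-1)^{n_j}$. The operator~$B$ multiplies~$\epsilon_1$, $\epsilon_2$ and~$\epsilon_1\epsilon_2$ by~$-1$, $1$ and~$i$. Take~$\varphi=t\varphi_0$, where~$t>0$ is small and
\[
	\varphi_0=\tfrac{\sqrt3}2(\epsilon_1+\epsilon_2)+\epsilon_1\epsilon_2 .
\]
On the four points of a period,~$b=|B\varphi_0|$ takes the values~$1,1,2,2$, and~$z=\varphi_0+b$ takes the corresponding values~$2+\sqrt3,\,2-\sqrt3,\,1,\,1$. For~$1<p<2$, formula~\eqref{eq:U} gives
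\begin{align*}
	\frac{p-1}{\alpha_p}\bigl(U(|1+\varphi|,|B\varphi|)-U(1,0)\bigr)
	 & =p\,tb\,(1+tz)^{p-1}-(1+tz)^p+1                       \\
	 & =\sum_{l\ge1}\binom pl\,t^l\,\bigl(l\,b\,z^{l-1}-z^l\bigr).
\end{align*}
For~$l=1,2,3,4$, the sums of~$l\,b\,z^{l-1}$ over the period are~$6,16,54,224$, and those of~$z^l$ are~$6,16,54,196$. The mean is therefore~$7\binom p4t^4+O(t^5)$. Since~$\binom p4>0$ for~$1<p<2$, it is positive for small~$t$. \qed

\section*{AI disclosure statement}
This paper, including its proofs, was produced by an AI system.

\end{document}
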